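\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem*{definition*}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\conv}{\operatorname{conv}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\width}{\operatorname{width}}
\newcommand{\Flt}{\operatorname{Flt}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\blackdots}[1]{\foreach \p in {#1} \fill \p circle (.15);}
\newcommand{\whitedots}[1]{\foreach \p in {#1} \draw[fill=white] \p circle (.15);}

\begin{document}

\title{Non-spanning lattice polytopes in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A lattice polytope is non-spanning if its lattice points lie in a proper affine sublattice. We prove that a non-spanning $d$-polytope, and more generally one with no unimodular simplex, either (1) has width one, or (2) projects onto one of five explicit planar configurations, or (3) has all its lattice points in a bounded number of flats of codimension three. Four of the configurations come from the three-dimensional classification of Blanco and Santos. The fifth appears in dimension four, and no other appears later.

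The third case is negligible. For $d\ge4$ there are $\exp(\Theta(V^{(d-3)/(d-1)}))$ non-spanning $d$-polytopes of volume at most $V$, and almost all of those of width larger than one have index two or three and width at most three.

We also show that the finiteness threshold width is exactly the width above which the index is bounded, and we find the growth rate of the number of non-hollow polytopes with index divisible by a given integer.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and statement of results}

By a lattice $d$-polytope we mean a $d$-dimensional convex hull of finitely many points of $\Z^d$. Two of them are \emph{isomorphic} if an affine automorphism of $\Z^d$ sends one to the other. Volumes are normalized, so that the \emph{unimodular} simplices are the lattice simplices of volume one. The \emph{size} of $P$ is $|P\cap\Z^d|$, its \emph{width} is the least length of $f(P)$ over all nonzero integer linear functionals $f$, and $P$ is \emph{hollow} if it has no interior lattice point. A \emph{lattice projection} is an affine map $\R^d\to\R^k$ sending $\Z^d$ onto $\Z^k$, and a \emph{lattice flat} is an affine subspace spanned by lattice points.

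\begin{definition*}
A \emph{configuration} is a finite set $A\subset\Z^d$ that affinely spans $\R^d$. Its \emph{index} is the index in $\Z^d$ of the subgroup generated by $A-A$. The index of a lattice $d$-polytope $P$ is that of $P\cap\Z^d$, and $P$ is \emph{spanning} if its index is one.
\end{definition*}

The index divides the volume of every lattice $d$-simplex in $P$, so a non-spanning polytope contains no unimodular simplex.

Spanning polytopes have a particularly good Ehrhart theory~\cite{HKN}, which makes it natural to ask what the remaining ones look like. Blanco and Santos~\cite{BS} answered this for $d=3$. Apart from the polytopes of width one and six exceptions, there are four infinite families. Each member consists of a segment, the \emph{spike}, and three or four more lattice points. Projecting its lattice points along the spike gives one of the first four configurations in the following list (see Figure~\ref{fig:five}):
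\begin{align*}
F_1&:=\{(0,0),(-1,-1),(2,-1),(-1,2)\},\\
F_2&:=\{(0,0),(-1,-1),(1,-1),(-1,1)\},\\
F_3&:=F_2\cup\{(1,1)\},\\
F_4&:=F_2\cup\{(3,-1)\},\\
F_5&:=F_4\setminus\{(1,-1)\}.
\end{align*}
The index of $F_1$ is three and that of the others is two.

\begin{figure}[htb]
\centering
\begin{tikzpicture}[scale=.5]
\begin{scope}
\draw (-1,-1)--(2,-1)--(-1,2)--cycle;
\blackdots{(0,0),(-1,-1),(2,-1),(-1,2)}
\whitedots{(0,-1),(1,-1),(1,0),(0,1),(-1,1),(-1,0)}
\node at (.5,-2) {$F_1$};
\end{scope}
\begin{scope}[xshift=4.6cm]
\draw (-1,-1)--(1,-1)--(-1,1)--cycle;
\blackdots{(0,0),(-1,-1),(1,-1),(-1,1)}
\whitedots{(0,-1),(-1,0)}
\node at (0,-2) {$F_2$};
\end{scope}
\begin{scope}[xshift=8.2cm]
\draw (-1,-1)--(1,-1)--(1,1)--(-1,1)--cycle;
\blackdots{(0,0),(-1,-1),(1,-1),(-1,1),(1,1)}
\whitedots{(0,-1),(-1,0),(1,0),(0,1)}
\node at (0,-2) {$F_3$};
\end{scope}
\begin{scope}[xshift=11.8cm]
\draw (-1,-1)--(3,-1)--(-1,1)--cycle;
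\blackdots{(0,0),(-1,-1),(1,-1),(-1,1),(3,-1)}
\whitedots{(0,-1),(-1,0),(2,-1),(1,0)}
\node at (1,-2) {$F_4$};
\end{scope}
\begin{scope}[xshift=17.4cm]
\draw (-1,-1)--(3,-1)--(-1,1)--cycle;
\blackdots{(0,0),(-1,-1),(-1,1),(3,-1)}
\whitedots{(0,-1),(-1,0),(2,-1),(1,0),(1,-1)}
\node at (1,-2) {$F_5$};
\end{scope}
\end{tikzpicture}
\caption{The five configurations, in black. The other lattice points of their convex hulls are drawn in white.}
\label{fig:five}
\end{figure}

The proof in~\cite{BS} is an induction that starts from a computer enumeration of $3$-polytopes with at most eleven lattice points~\cite{BSenum}. Less is known in higher dimension. Averkov, Hofscheier and Nill~\cite{AHN} bounded the width of non-spanning $d$-polytopes in terms of $d$, and Hibi and Tsuchiya~\cite{HT} listed those of volume at most four.

In this paper we show that the three-dimensional picture holds in every dimension, once $F_5$ is added and the spike is replaced by a section of codimension two. A \emph{section} of $P$ is a set $S=P\cap H$, where $H$ is a lattice flat, say of dimension $m\ge1$. Its \emph{codimension} is $d-m$. Its \emph{covering radius} $\mu(S)$ is the least $t$ such that every translate of $tS$ inside $H$ contains a lattice point, with $\mu(S)=\infty$ if $\dim S<m$. We call $S$ \emph{thick} if $\mu(S)\le 1/(m+3)$.

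\begin{theorem}[Classification; see Section~\ref{sec:main}]
\label{thm:main}
Let $d\ge3$ and let $P$ be a lattice $d$-polytope that contains no unimodular simplex, for instance a non-spanning one. Then at least one of the following holds.
\begin{enumerate}
\item $P$ has width one.
\item A lattice projection sends $P\cap\Z^d$ onto one of $F_1,\dots,F_5$, and the fiber of $P$ over the origin is thick. In this case the index of $P$ is three for $F_1$ and two for the others, and $P$ contains a lattice simplex whose volume equals the index.
\item The lattice points of $P$ lie in at most $c(d)$ lattice flats of codimension three, where $c(d)$ is bounded by a polynomial in $d$.
\end{enumerate}
For each $d\ge4$, all five configurations occur in case~\textup{(2)}.
\end{theorem}

Conversely, every polytope whose lattice points project onto some $F_i$ is non-spanning. For $d=3$, case (3) says that the size is bounded, so the theorem gives a proof without computer of the shape of the classification in~\cite{BS} (Remark~\ref{rem:dim3}). It rests on the following statement, in which no constant depends on the dimension.

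\begin{theorem}[See Section~\ref{sec:main}]
\label{thm:quarter}
Let $P$ be a lattice $d$-polytope with a section $S$ of codimension two and covering radius at most $1/4$. Then at least one of the following holds.
\begin{enumerate}
\item $P$ is spanning. Moreover, if $S$ contains a unimodular $(d-2)$-simplex then $P$ contains a unimodular $d$-simplex.
\item $P$ lies between two consecutive lattice hyperplanes, and meets one of them exactly in $S$.
\item A lattice projection sends $S$ to the origin and $P\cap\Z^d$ onto one of $F_1,\dots,F_5$, and $P$ has the same index as that configuration.
\end{enumerate}
\end{theorem}

For $d\ge4$, case (3) of Theorem~\ref{thm:main} contains infinitely many polytopes of width larger than one, but it is very small compared with the other two. All counts below are of isomorphism classes, and implied constants do not depend on $V$. Recall that for $d\ge2$ the number of all lattice $d$-polytopes of volume at most $V$ is $\exp(\Theta(V^{(d-1)/(d+1)}))$; see~\cite{Arnold,BV,BY}.

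\begin{theorem}[See Section~\ref{sec:count}]
\label{thm:count}
Let $d\ge4$, and consider lattice $d$-polytopes of volume at most $V$.
\begin{enumerate}
\item The number of those with no unimodular simplex is
\[
\exp\big(\Theta(V^{(d-3)/(d-1)})\big).
\]
The same estimate holds for the non-spanning ones, for those of any fixed index $q\ge2$, and for those in case~\textup{(2)} of Theorem~\ref{thm:main} with any fixed $F_i$ and width larger than one.
\item The number of those with no unimodular simplex that are in neither case~\textup{(1)} nor case~\textup{(2)} of Theorem~\ref{thm:main} is polynomially bounded if $d=4$, and is
\[
\exp\big(\Theta(V^{(d-4)/(d-2)})\big)
\]
if $d\ge5$. For $d\ge5$ the lower bound is attained by polytopes of index five, and also by spanning ones.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $d\ge4$. Among the non-spanning $d$-polytopes of width larger than one and volume at most $V$, all but a fraction $\exp(-\Omega(V^{(d-3)/(d-1)}))$ project onto one of $F_1,\dots,F_5$, have index two or three, and have width at most three.\qed
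\end{corollary}

Our last two results describe the rare polytopes as well. The \emph{finiteness threshold width} $w^\infty(d)$ of Blanco, Haase, Hofmann and Santos~\cite{BHHS} is the least $w$ such that there are only finitely many lattice $d$-polytopes of each size and of width larger than $w$. It is finite, with $w^\infty(3)=1$ and $w^\infty(4)=2$.

\begin{definition*}
A configuration $B\subset\Z^k$, with $0\le k\le d$, is a \emph{core} of a lattice $d$-polytope $P$ if $B=\pi(P\cap\Z^d)$ for a lattice projection $\pi$ such that some fiber of $P$ contains a unimodular $(d-k)$-simplex.
\end{definition*}

A polytope has the same index as any of its cores. The configuration $P\cap\Z^d$ is always a core of $P$, and a single point is a core exactly when $P$ contains a unimodular simplex.

\begin{theorem}[See Section~\ref{sec:cores}]
\label{thm:threshold}
Let $d\ge3$.
\begin{enumerate}
\item There is a finite list of configurations that contains a core of every lattice $d$-polytope which is non-hollow or has width larger than $w^\infty(d)$. In particular, these polytopes have bounded index, and each contains a lattice $d$-simplex of bounded volume.
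\item For every $q\ge1$ there is a lattice $d$-polytope of width $w^\infty(d)$ whose index is divisible by $q$.
\end{enumerate}
\end{theorem}

Define the \emph{inner index} of a non-hollow lattice polytope as the index of the configuration formed by its vertices and its interior lattice points. For $q\ge2$, let $\kappa(q)$ be the least dimension of a non-hollow lattice polytope with inner index divisible by $q$. This number is finite and tends to infinity with $q$, and $\kappa(2)=\kappa(3)=2$, $\kappa(4)=\kappa(5)=3$ (Remark~\ref{rem:kappa}).

\begin{theorem}[See Section~\ref{sec:count}]
\label{thm:kappa}
Let $q\ge2$ and let $d$ be large enough in terms of $q$. The number of non-hollow lattice $d$-polytopes of volume at most $V$ whose index is divisible by $q$ is
\[
\exp\big(\Theta(V^{(d-\kappa(q)-1)/(d-\kappa(q)+1)})\big).
\]
\end{theorem}

These results fall short of a complete list such as the one in~\cite{BS}. We do not enumerate the polytopes in case (3) of Theorem~\ref{thm:main}, and the list in Theorem~\ref{thm:threshold} comes from a compactness argument that does not exhibit it.

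\medskip
The paper is organized as follows. Section~\ref{sec:thick} shows that a thick section forces most lattice points in the projection along it to lift to $P$. Section~\ref{sec:five} determines the planar configurations that can then arise, and constructs polytopes over them. Section~\ref{sec:main} proves the classification. Section~\ref{sec:cores} deals with cores, and Section~\ref{sec:count} with enumeration.

Several ingredients are borrowed. The configurations $F_1,\dots,F_4$ and the idea of projecting along a spike are from~\cite{BS}. That wide convex bodies contain unimodular simplices, and that this can be used in repeated slicing, is from~\cite{AHN}. Section~\ref{sec:cores} follows Nill and Ziegler~\cite{NZ} in combining projections along short vectors, as in Kannan and Lov\'asz~\cite{KL}, with a theorem of Pikhurko~\cite{Pikhurko}.

\section{Sublattice index and thick sections}
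\label{sec:thick}

We first record when a projection preserves the index.

\begin{lemma}
\label{lemma:projection}
Let $A\subset\Z^d$ be a configuration, let $\pi:\R^d\to\R^k$ be a lattice projection, and let $b\in B:=\pi(A)$.
\begin{enumerate}
\item If $A\cap\pi^{-1}(b)$ affinely generates $\Z^d\cap\pi^{-1}(b)$, then $A$ and $B$ have the same index.
\item Suppose that $A\cap\pi^{-1}(b)$ contains the vertices of a unimodular $(d-k)$-simplex. Then for each $k$-simplex with vertices in $B$, one of them $b$, there is a $d$-simplex of the same volume with vertices in $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $\pi$ is linear. In part (1), the group generated by $A-A$ contains $\Z^d\cap\ker\pi$. It is therefore the full preimage in $\Z^d$ of the group generated by $B-B$. In part (2), add to the unimodular simplex one point of $A$ over each of the other $k$ vertices. The determinant of the resulting simplex is block triangular.
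\end{proof}

Part (2) of the next lemma is a form of~\cite[Theorem~2.1]{AHN}. We include a proof.

\begin{lemma}
\label{lemma:covering}
Let $K\subset\R^m$ be a convex body with covering radius $\mu$.
\begin{enumerate}
\item If $\mu\le1/2$, then $K\cap\Z^m$ affinely generates $\Z^m$.
\item If $\mu\le1/(m+1)$, then $K$ contains a unimodular $m$-simplex.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $\mu K+z$, for $z\in\Z^m$, form a locally finite closed cover of $\R^m$, so their intersection graph is connected. Hence $D:=\mu(K-K)\cap\Z^m$ generates $\Z^m$.

For part (1), write $z\in D$ as $(a-a')/2$ with $a,a'\in K$. The set $(K+a')/2$ is contained in $K$ and contains a lattice point $p$. Then $p+z\in(K+a)/2\subset K$. So every element of $D$ is a difference of two lattice points of $K$.

For part (2), choose linearly independent $v_1,\dots,v_m\in D$ and let $\Pi=\sum_j[0,v_j]$. By the Hermite normal form, $\Pi$ contains a basis of $\Z^m$, and so it contains a unimodular simplex. Each segment $[0,v_j]$ lies in a translate of $\mu K$, so $\Pi+x\subset m\mu K$ for some $x\in\R^m$. Therefore
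\[
K=m\mu K+(1-m\mu)K\ \supset\ \Pi+\big(x+(1-m\mu)K\big).
\]
Since $1-m\mu\ge\mu$, the set in parentheses contains a lattice point.
\end{proof}

In particular, a thick section has covering radius at most $1/4$ and contains a unimodular simplex of its own dimension.

\begin{lemma}
\label{lemma:lift}
Let $P$ be a lattice $d$-polytope and $\pi:\R^d\to\R^k$ a lattice projection with $k<d$. Put $Q=\pi(P)$ and $B=\pi(P\cap\Z^d)$. Suppose that the section $S=P\cap\pi^{-1}(0)$ has $\mu(S)\le\varepsilon<1$. Then $B$ contains the origin, the vertices of $Q$, and every lattice point of $(1-\varepsilon)Q$.
\end{lemma}

\begin{proof}
Vertices of $Q$ are images of vertices of $P$. Let $z=(1-\varepsilon)\pi(p)$ be a lattice point, with $p\in P$. The fiber of $P$ over $z$ contains $\varepsilon S+(1-\varepsilon)p$. This is a translate of $\varepsilon S$ inside the lattice flat $\pi^{-1}(z)$, so it contains a lattice point. This applies in particular to $z=0$.
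\end{proof}

Let $\Flt(m)$ be the supremum of the widths of convex bodies in $\R^m$ without lattice points. Then $\mu(K)\width(K)\le\Flt(m)$ for every convex body $K\subset\R^m$, and $\Flt(m)=O(m^{3/2})$ by~\cite{BLPS}. Let $W=W(d)$ be the least integer larger than $(m+3)\Flt(m)$ for all $1\le m\le d$.

\begin{lemma}
\label{lemma:slicing}
Let $1\le k\le d$. If a lattice $d$-polytope $P$ has no thick section of codimension less than $k$, then its lattice points lie in at most $W^k$ lattice flats of codimension $k$.
\end{lemma}

\begin{proof}
Let $P\cap H$ be a section that is not thick. Either it is not full-dimensional in $H$, or its width in $H$ is less than $W$. In both cases its lattice points lie in at most $W$ lattice hyperplanes of $H$. Apply this $k$ times, starting with $H=\R^d$.
\end{proof}

\section{Five non-spanning configurations}
\label{sec:five}

The following planar statement is the reason why the list does not grow with the dimension.

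\begin{proposition}
\label{prop:planar}
Let $Q\subset\R^2$ be a lattice polygon containing the origin. Let $B\subset Q\cap\Z^2$ contain the vertices of $Q$ and all lattice points of $\frac34Q$. If $B$ contains no basis of $\Z^2$, then one of the following holds.
\begin{enumerate}
\item $Q$ is a triangle, the origin is a vertex, and the opposite edge is at lattice distance one from it.
\item An element of $GL_2(\Z)$ sends $B$ to one of $F_1,\dots,F_5$.
\end{enumerate}
\end{proposition}

\begin{proof}
Call an edge of $Q$ \emph{far} if it does not contain the origin.

\smallskip
\emph{Step 1: every far edge is at lattice distance one from the origin.}
Let $vw$ be a far edge, and let $f$ be the primitive integer linear functional that takes a constant value $h>0$ on it. Consider the convex hull of the nonzero lattice points in the cone spanned by $v$ and $w$, and let $z_0,\dots,z_n$ be the lattice points on its bounded edges, in order. The following facts are classical~\cite[Section~10.2]{CLS}:
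\begin{itemize}
\item $z_0$ and $z_n$ are the primitive vectors in the directions of $v$ and $w$, and all the $z_i$ lie in $\conv\{0,z_0,z_n\}$;
\item any two consecutive $z_i$ form a basis of $\Z^2$;
\item $z_{i-1}+z_{i+1}=a_iz_i$ for $0<i<n$, with integers $a_i\ge2$.
\end{itemize}
Put $t_i=f(z_i)$, so that $0<t_i\le h$. Either $z_0=v$ or $t_0\le h/2$, and likewise for $z_n$, so both belong to $B$. So does every $z_i$ with $t_i\le3h/4$. By hypothesis, no two consecutive $z_i$ belong to $B$.

Suppose that some $a_i\ge3$. Then $t_i\le2h/3$, so $z_i\in B$. Its two neighbors are not in $B$, hence they are different from $z_0$ and $z_n$. Their own relations give $t_{i\pm1}\le(t_i+h)/2$. It follows that
\[
3t_i\le t_{i-1}+t_{i+1}\le t_i+h.
\]
Thus $t_i\le h/2$ and $t_{i\pm1}\le3h/4$, a contradiction.

So all $a_i$ equal two, and $t_0,\dots,t_n$ is an arithmetic progression. If $t_0<h$ then $t_0\le h/2$, and either $z_1=z_n$ or $t_1\le(t_0+h)/2\le3h/4$. In both cases $z_0,z_1\in B$, a contradiction. Hence $t_0=h$, and by symmetry $t_n=h$. Then $f$ takes the value $h$ on both vectors of the basis $z_0,z_1$. Since $f$ is primitive, $h=1$.

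\smallskip
\emph{Step 2: the shape of $Q$.}
By Step 1, two consecutive lattice points on a far edge form a basis, so they are not both in $B$. In particular, every far edge has lattice length at least two.

Suppose that two far edges meet at a vertex $y_0$, and let $y_{-2},\dots,y_2$ be consecutive lattice points along them. Then $y_{-1}+y_1=ay_0$ for an integer $a$, and $a\le1$ because $y_0$ is a vertex. Since $y_{\pm2}=2y_{\pm1}-y_0$, we get
\[
y_{-2}+y_2=(2a-2)y_0 .
\]
Hence the path $y_{-2},\dots,y_2$ subtends an angle of at least $\pi$ at the origin, with equality only if $a=1$. We now distinguish the three possible positions of the origin.

\begin{itemize}
\item \emph{The origin is a vertex of $Q$.} The far edges subtend a total angle less than $\pi$, so there is only one. This is case (1).

\item \emph{The origin is in the relative interior of an edge.} The far edges subtend a total angle of exactly $\pi$, so there are at least two. Their union must then be the path $y_{-2},\dots,y_2$, and $a=1$. In coordinates where $y_{-1}=(-1,0)$ and $y_1=(0,-1)$ we get $Q=\conv(F_2)$. Since $y_{\pm1}\notin B$, we have $B=F_2$.

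\item \emph{The origin is in the interior of $Q$.} All edges are at distance one from it, so $Q$ is one of the sixteen reflexive polygons~\cite{PRV}. Only three of them have no edge of length one: $\conv(F_1)$, $\conv(F_3)$ and $\conv(F_4)$. Boundary lattice points next to a vertex are not in $B$. This decides every lattice point except the midpoint of the edge of length four in $\conv(F_4)$. So $B$ is $F_1$, $F_3$, $F_4$ or $F_5$.\qedhere
\end{itemize}
\end{proof}

We next build polytopes over a given configuration, with an arbitrary fiber over the origin. Let $\Delta_m=\conv\{0,e_1,\dots,e_m\}$.

\begin{lemma}
\label{lemma:construction}
Let $B\subset\Z^k$ be a configuration containing the origin, and let $Q=\conv(B)$. Let $h:B\setminus\{0\}\to\{0,e_1,\dots,e_m\}$ be a map with the following property:
\begin{itemize}
\item[$(*)$] every lattice point of $Q$ outside $B$ lies on a facet $G$ of $Q$ such that $0\notin G$ and $h$ is injective on $B\cap G$.
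\end{itemize}
For a lattice $m$-polytope $S\supset\Delta_m$, define
\[
P(S):=\conv\big((\{0\}\times S)\cup\{(v,h(v)):v\in B\setminus\{0\}\}\big)\subset\R^{k+m}.
\]
Then:
\begin{enumerate}
\item The fiber of $P(S)$ over the origin is $\{0\}\times S$, and the lattice points of $P(S)$ project onto $B$. In particular, $P(S)$ has the same index as $B$.
\item $\vol(P(S))\le\binom{k+m}{k}\vol(Q)\vol(S)$.
\item $\width(P(S))\ge\min\{\width(Q),\width(S)\}$.
\item If the origin is interior to $Q$ and $S$ is non-hollow, then $P(S)$ is non-hollow.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\{0\}\times S\subset P(S)\subset Q\times S$, which gives the fiber and part (2). Let $G$ be a facet as in $(*)$. The face of $P(S)$ over $G$ is the convex hull of the points $(v,h(v))$ with $v\in B\cap G$. If $(x,y)$ is a lattice point of this face, then $y$ is a lattice point of $\Delta_m$, hence a vertex of it. By injectivity, $(x,y)$ is one of the points $(v,h(v))$. So the lattice points of $P(S)$ project onto $B$, and Lemma~\ref{lemma:projection} gives the index.

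An integer functional is either non-constant on $\{0\}\times S$ or factors through the projection, which gives part (3). Part (4) holds because the relative interior of a fiber over an interior point of $Q$ lies in the interior of $P(S)$.
\end{proof}

\begin{corollary}
\label{coro:occur}
For $m\ge2$, each of $F_1,\dots,F_5$ admits a map $h$ satisfying $(*)$.
\end{corollary}

\begin{proof}
Send $(-1,-1)$ and $(1,1)$ to $e_1$, send $(3,-1)$ and $(-1,2)$ to $e_2$, and send all other points to $0$.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:quarter}}
\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:quarter}]
Let $\pi:\R^d\to\R^2$ be a lattice projection with $\pi(S)=\{0\}$, and put $Q=\pi(P)$ and $B=\pi(P\cap\Z^d)$. By Lemmas~\ref{lemma:covering}(1) and~\ref{lemma:projection}(1), $P$ and $B$ have the same index. If $B$ contains a basis of $\Z^2$, this and Lemma~\ref{lemma:projection}(2) give case (1). Otherwise Lemma~\ref{lemma:lift} allows us to apply Proposition~\ref{prop:planar}, whose two outcomes are cases (2) and (3).
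\end{proof}

\begin{lemma}
\label{lemma:codim1}
A lattice polytope with a thick section of codimension zero or one contains a unimodular simplex.
\end{lemma}

\begin{proof}
Codimension zero is Lemma~\ref{lemma:covering}(2). In codimension one, project along the section, sending it to the origin. The image $Q$ is a segment, and we may assume that its right endpoint $\beta$ is positive. Either $\beta=1$ or $1\in\frac34Q$. By Lemma~\ref{lemma:lift}, some lattice point of the polytope projects to $1$. Now apply Lemmas~\ref{lemma:covering}(2) and~\ref{lemma:projection}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lemma:codim1}, $P$ has no thick section of codimension zero or one. If it has none of codimension two either, Lemma~\ref{lemma:slicing} gives case (3) with $c(d)=W(d)^3$.

Suppose that $S$ is a thick section of codimension two. It contains a unimodular $(d-2)$-simplex, so case (1) of Theorem~\ref{thm:quarter} is impossible. Hence $P$ has width one or projects onto some $F_i$, with the same index. Each $F_i$ contains a triangle that has the origin as a vertex and volume equal to the index. By Lemma~\ref{lemma:projection}(2), $P$ contains a simplex of that volume.

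The last sentence of the theorem follows from Lemma~\ref{lemma:construction} and Corollary~\ref{coro:occur}, with $m=d-2$ and $S$ a large cube.
\end{proof}

\begin{remark}
\label{rem:dim3}
The configuration $F_5$ does not occur for $d=3$. Indeed, take one lattice point of $P$ over each vertex of $\conv(F_5)$. Two of the three have heights of the same parity. Their midpoint is a lattice point over the midpoint of an edge, and no such midpoint belongs to $F_5$. Since $w^\infty(3)=1$, Theorem~\ref{thm:main} shows that all but finitely many non-spanning $3$-polytopes of width larger than one project onto one of $F_1,\dots,F_4$. It also shows, together with \cite[Lemma~3.1]{BS} for width one, that only finitely many spanning $3$-polytopes lack a unimodular tetrahedron. The exact exceptions are given in~\cite[Theorems~1.3 and~1.7]{BS}.
\end{remark}

\section{Cores and the finiteness threshold width}
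\label{sec:cores}

We use the following published results.
\begin{itemize}
\item[(LZ)] Every lattice $d$-polytope of volume $V$ is isomorphic to one in $[0,dV]^d$. In particular there are finitely many of each volume~\cite[Theorem~2]{LZ}.
\item[(P)] There is a constant $\gamma=\gamma(d)\ge1$ such that every non-hollow lattice $d$-polytope $P$ has an interior lattice point $x$ with $x-P\subset\gamma(P-x)$~\cite[Theorem~4]{Pikhurko}.
\item[(NZ)] All but finitely many hollow lattice $d$-polytopes have a lattice projection onto a hollow lattice $(d-1)$-polytope~\cite[Theorem~1.2]{NZ}.
\item[(W)] Let $d\ge3$. Hollow lattice $(d-2)$-polytopes have width at most $w^\infty(d)$. Some lattice $(d-1)$-polytope of width $w^\infty(d)$ is a lattice projection of infinitely many non-isomorphic lattice $d$-polytopes of bounded size~\cite[Section~1]{BHHS}.
\end{itemize}
In this section a point counts as a non-hollow polytope of inner index one.

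\begin{proposition}
\label{prop:cores}
For each $d$ there is a finite list of configurations with the following property. Every non-hollow lattice $d$-polytope $P$ has a core $B$ in the list such that $\conv(B)$ is non-hollow and the inner index of $P$ divides that of $\conv(B)$.
\end{proposition}

\begin{proof}
Enumerate all configurations of dimension at most $d$. If the statement fails, then for each $n$ there is a non-hollow $P_n$ with no core of this kind among the first $n$ configurations. By (P) we may assume that the origin is interior to $P_n$ and that $P_n\subset\gamma K_n$, where $K_n=P_n\cap-P_n$.

Let $\lambda_1\le\dots\le\lambda_d$ be the successive minima of $K_n$, attained at independent lattice vectors $v_1,\dots,v_d$. All of these depend on $n$. After passing to a subsequence, there are $m\in\{0,\dots,d\}$ and $\delta>0$ such that $\lambda_i\to0$ for $i\le m$ and $\lambda_i\ge\delta$ for $i>m$. Let $H_n$ be the span of $v_1,\dots,v_m$, and let $\pi_n:\R^d\to\R^k$ be a linear lattice projection with kernel $H_n$, where $k=d-m$. Put $\varepsilon_n=\lambda_1+\dots+\lambda_m$, so that $\varepsilon_n\to0$. The parallelepiped
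\[
\Pi_n=\sum_{i\le m}[-\tfrac12v_i,\tfrac12v_i]\ \subset\ \tfrac{\varepsilon_n}2K_n
\]
covers $H_n$ by lattice translates.

We claim that $Q_n=\pi_n(P_n)$ has bounded volume. Suppose that $z=\pi_n(x)$ is a nonzero lattice point, with $x\in tK_n$. Then $x+\Pi_n$ contains a lattice point. This point lies outside $H_n$ and in $(t+\varepsilon_n/2)K_n$, so $t+\varepsilon_n/2\ge\delta$. Thus $\frac\delta2\pi_n(K_n)$ contains no nonzero lattice point for large $n$. By Minkowski's theorem it has bounded volume, and so does $Q_n\subset\gamma\pi_n(K_n)$.

By (LZ), after changing coordinates in $\Z^k$ and passing to a further subsequence, we may assume that $Q_n=Q$ and $\pi_n(P_n\cap\Z^d)=B$ do not depend on $n$. The origin is interior to $Q=\conv(B)$. It remains to show that $B$ is a core of $P_n$ of the required kind for all large $n$, which is a contradiction. This is clear if $m=0$, so let $m\ge1$.

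The set $S_n=\frac12(P_n\cap H_n)$ lies in the interior of $P_n$ and has covering radius at most $\varepsilon_n$ in $H_n$. For large $n$ it contains a unimodular $m$-simplex, by Lemma~\ref{lemma:covering}. So $B$ is a core. Also, for large $n$, each interior lattice point $z$ of $Q$ can be written as $(1-\varepsilon_n)\pi_n(p)$ with $p\in P_n$. The set $\varepsilon_nS_n+(1-\varepsilon_n)p$ lies over $z$, lies in the interior of $P_n$, and contains a lattice point.

Let $A_n$ consist of the vertices and interior lattice points of $P_n$. We have shown that $\pi_n(A_n)$ contains the vertices and the interior lattice points of $Q$, so its index divides the inner index of $Q$. By Lemma~\ref{lemma:projection}(1), this index equals that of $A_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(1)]
Non-hollow polytopes are covered by Proposition~\ref{prop:cores}. Any finite set of polytopes can be ignored, since $P\cap\Z^d$ is a core of $P$. By (NZ) we may thus assume that $P$ has width larger than $w^\infty(d)$ and projects onto a hollow $(d-1)$-polytope $Q$.

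Projections do not decrease the width. So, by (W), $Q$ does not project onto a hollow $(d-2)$-polytope, and by (NZ) there are finitely many possibilities for $Q$. If some fiber of $P$ contains two lattice points, then the image of $P\cap\Z^d$ is a core of $P$ contained in $Q$. Otherwise the size of $P$ is at most that of $Q$, and there are finitely many such $P$ by the definition of $w^\infty(d)$.

The assertions on the index and on simplices follow from Lemma~\ref{lemma:projection}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(2)]
By (W) there are a lattice $(d-1)$-polytope $Q$ of width $w^\infty(d)$ and infinitely many non-isomorphic lattice $d$-polytopes $P_j\subset Q\times\R$ of bounded size that project onto $Q$. Below, ``bounded'' means independently of $j$.

Call a face of $Q$ \emph{occupied} if it has a lattice point in its relative interior. Vertices are occupied. Let $X$ be the vertex set of $Q$. For a face $G$, let $U_G\subset\R^X$ be the space of functions that agree with an affine function on the vertices of $G$. Let $U$ be the intersection of the $U_G$ over all occupied faces. Then $U_Q\subset U$, and we claim that $U\ne U_Q$.

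Let $\ell_j\le u_j$ be the convex and the concave function on $Q$ whose graphs bound $P_j$, and let $h_j=\ell_j|_X$. The function $u_j-\ell_j$ is bounded at the lattice points of $Q$, because $P_j$ has bounded size. Being concave and nonnegative, it is bounded on every occupied face $G$. Some affine function lies between $\ell_j$ and $u_j$ on $G$, so $h_j$ is at bounded distance from $U_G$. As the map $\R^X/U\to\bigoplus_G\R^X/U_G$ is injective, $h_j$ is at bounded distance from $U$.

Suppose that $U=U_Q$. Then $h_j$ is at bounded distance from an affine function $g_j$. By convexity, every fiber of $P_j$ has a point at bounded vertical distance from the graph of $g_j$. Each vertex of $P_j$ lies over a lattice point, where the fiber has bounded length. So all of $P_j$ is at bounded vertical distance from that graph, and $P_j$ has bounded volume. This contradicts (LZ) and proves the claim.

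The space $U$ is rational, so we can choose an integer vector $h\in U\setminus U_Q$. After multiplying $h$ by a positive integer we may assume that, for each occupied face $G$, the affine function that agrees with $h$ on the vertices of $G$ is integral at all lattice points of $G$. For a positive integer $t$ put
\[
R_t=\conv\{(v,t\,h(v)):v\in X\}.
\]
This is a $d$-polytope, since $h\notin U_Q$. Every lattice point of $Q$ lies in an occupied face, so the fiber of $R_t$ over it is a single point whose last coordinate is a multiple of $t$. Hence $t$ divides the index of $R_t$.

An integer functional with nonzero last coefficient has an image on $R_t$ of length at least $t$ times the distance from $h$ to $U_Q$ in the maximum norm. So $\width(R_t)=\width(Q)$ for large $t$. It suffices to take for $t$ a large multiple of $q$.
\end{proof}

\begin{remark}
\label{rem:kappa}
For $q\ge3$, the simplex $q\Delta_{q-1}$ has one interior lattice point and inner index $q^{q-2}$, so $\kappa(q)\le q-1$. The square $\conv(F_3)$ has inner index two, and the tetrahedron $E_{(5,5)}$ of~\cite{BS} has inner index five. Non-hollow segments have inner index one. Non-hollow polygons have inner index at most three, by Proposition~\ref{prop:planar} with the origin at an interior lattice point. This gives the values of $\kappa$ stated in the introduction. By Proposition~\ref{prop:cores} the inner index is bounded in each dimension, so $\kappa(q)\to\infty$.
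\end{remark}

\section{The number of non-spanning polytopes}
\label{sec:count}

Put $\alpha_m=(m-1)/(m+1)$. For $m\ge2$ there are $\exp(\Theta(V^{\alpha_m}))$ lattice $m$-polytopes of volume at most $V$. The upper bound is due to B\'ar\'any and Vershik~\cite{BV}. For the lower bound see Arnold~\cite{Arnold} when $m=2$, and B\'ar\'any and Yuan~\cite{BY} in general.

\begin{lemma}
\label{lemma:upper}
Fix $d$, $m$ and $c$. The number of lattice $d$-polytopes of volume at most $V$ whose vertices lie in $c$ flats of dimension at most $m$ is $\exp(O(V^{\alpha_m}))$ if $m\ge2$, and $V^{O(1)}$ if $m\le1$.
\end{lemma}

\begin{proof}
By (LZ) we may place such a polytope $P$ in $[0,dV]^d$. It is the convex hull of at most $c$ lattice polytopes $R$ of dimension at most $m$. Each $R$ has volume at most $V$ in its own affine hull. Indeed, we can take successive pyramids over $R$, with apexes at vertices of $P$, until we reach dimension $d$, and each step multiplies the volume by a positive integer.

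Now $R$ is determined by its isomorphism class and by the positions of at most $m+1$ affinely independent vertices. For the positions there are $V^{O(1)}$ choices.
\end{proof}

\begin{lemma}
\label{lemma:lower}
Fix $B$ and $h$ as in Lemma~\ref{lemma:construction}, with $m\ge2$. Then there are $\exp(\Omega(V^{\alpha_m}))$ non-isomorphic polytopes $P(S)$ of volume at most $V$ in which $S$ is thick, non-hollow and of width larger than one.
\end{lemma}

\begin{proof}
Every lattice $m$-polytope $S_0$ has covering radius at most $m$, because $mS_0$ contains a full-dimensional lattice parallelepiped. So $S=m(m+3)S_0$ is thick. Its width is larger than one, and it is non-hollow because $\mu(S)<1$. By Lemma~\ref{lemma:covering} we can choose coordinates in which $S\supset\Delta_m$. The volume of $P(S)$ is at most a constant times that of $S_0$.

A $d$-polytope of volume at most $V$ has at most $V+d$ lattice points, and $\{0\}\times S$ is the section of $P(S)$ by a flat spanned by $m+1$ of them. So each isomorphism class of $P(S)$ arises from at most $(V+d)^{m+1}$ classes of $S_0$.
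\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
(1) By Lemmas~\ref{lemma:codim1} and~\ref{lemma:slicing}, the lattice points of a polytope with no unimodular simplex lie in $W^2$ flats of dimension $d-2$. Lemma~\ref{lemma:upper} gives all the upper bounds.

For the lower bounds we apply Lemma~\ref{lemma:lower} with $m=d-2$. For index $q$, take $B=\{(0,0),(0,1),(q,1)\}$ with $h(0,1)=0$ and $h(q,1)=e_1$. For case (2) of Theorem~\ref{thm:main}, take $B=F_i$ and the map $h$ of Corollary~\ref{coro:occur}. These polytopes have width larger than one by Lemma~\ref{lemma:construction}(3).

(2) The upper bounds follow from Theorem~\ref{thm:main} and Lemma~\ref{lemma:upper} with $m=d-3$. For the lower bounds, let $d\ge5$ and consider the following two tetrahedra from~\cite{BS}:
\begin{align*}
E_{(5,5)}&=\conv\{(0,-2,1),(1,0,-1),(1,1,1),(-2,1,-1)\},\\
E^1_{(5,1)}&=\conv\{(1,0,0),(0,0,1),(2,7,1),(-1,-2,-1)\}.
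\end{align*}
In each of them the only lattice points are the vertices and the origin, which is interior. The first has index five. The second is spanning, and the origin divides it into tetrahedra of volumes $2$, $3$, $5$ and $7$.

Let $B$ be the set of lattice points of either tetrahedron, let $h=0$ and let $m=d-3$. Condition $(*)$ is vacuous. The polytopes $P(S)$ of Lemma~\ref{lemma:lower} are non-hollow and have index five or one, so they are not in cases (1) or (2) of Theorem~\ref{thm:main}.

It remains to see that those of index one contain no unimodular simplex. Their only lattice points outside $\{0\}\times S$ are the four points $(v,0)$, with $v$ a vertex of $E^1_{(5,1)}$. A lattice $d$-simplex must use at least three of these. If it uses exactly three, its volume is a multiple of $2$, $3$, $5$ or $7$. If it uses all four, its volume is a multiple of $\vol(E^1_{(5,1)})=17$.
\end{proof}

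\begin{proof}[Proof of Theorem~\ref{thm:kappa}]
Put $m=d-\kappa(q)$. Let $P$ be non-hollow with index divisible by $q$, and let $B\subset\Z^k$ be the core given by Proposition~\ref{prop:cores}. The index of $P$ divides its inner index, which divides that of $\conv(B)$. So $k\ge\kappa(q)$. The lattice points of $P$ lie in $|B|$ flats of dimension $d-k\le m$, and $|B|$ is bounded in terms of $d$. Lemma~\ref{lemma:upper} gives the upper bound.

For the lower bound, fix a lattice polytope $Q$ of dimension $\kappa(q)$ with the origin in its interior and with inner index divisible by $q$. Let $B$ consist of its vertices and interior lattice points. Assume that $m$ is at least the number of vertices of $Q$. Then there is a map $h$ that is injective on the vertices, and any such map satisfies $(*)$. By Lemma~\ref{lemma:construction}, the polytopes $P(S)$ counted in Lemma~\ref{lemma:lower} are non-hollow and have index divisible by $q$.
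\end{proof}

\begin{thebibliography}{99}

\bibitem{Arnold}
V.~I. Arnold,
Statistics of integral convex polygons,
\emph{Funct. Anal. Appl.} \textbf{14} (1980), 79--81.

\bibitem{AHN}
G.~Averkov, J.~Hofscheier and B.~Nill,
Generalized flatness constants, spanning lattice polytopes, and the Gromov width,
\emph{Manuscripta Math.} \textbf{170} (2023), 147--165. arXiv:1911.03511.

\bibitem{BLPS}
W.~Banaszczyk, A.~E. Litvak, A.~Pajor and S.~J. Szarek,
The flatness theorem for nonsymmetric convex bodies via the local theory of Banach spaces,
\emph{Math. Oper. Res.} \textbf{24} (1999), 728--750.

\bibitem{BV}
I.~B\'ar\'any and A.~M. Vershik,
On the number of convex lattice polytopes,
\emph{Geom. Funct. Anal.} \textbf{2} (1992), 381--393.

\bibitem{BY}
I.~B\'ar\'any and L.~Yuan,
Volumes of convex lattice polytopes and a question of V.~I.~Arnold,
\emph{Acta Math. Hungar.} \textbf{144} (2014), 119--131. arXiv:1403.0437.

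\bibitem{BHHS}
M.~Blanco, C.~Haase, J.~Hofmann and F.~Santos,
The finiteness threshold width of lattice polytopes,
\emph{Trans. Amer. Math. Soc. Ser. B} \textbf{8} (2021), 399--419. arXiv:1607.00798.

\bibitem{BSenum}
M.~Blanco and F.~Santos,
Enumeration of lattice $3$-polytopes by their number of lattice points,
\emph{Discrete Comput. Geom.} \textbf{60} (2018), 756--800.

\bibitem{BS}
M.~Blanco and F.~Santos,
Non-spanning lattice $3$-polytopes,
\emph{J. Combin. Theory Ser. A} \textbf{161} (2019), 112--133. arXiv:1711.07603.

\bibitem{CLS}
D.~A. Cox, J.~B. Little and H.~K. Schenck,
\emph{Toric varieties},
Graduate Studies in Mathematics 124, American Mathematical Society, 2011.

\bibitem{HT}
T.~Hibi and A.~Tsuchiya,
Classification of lattice polytopes with small volumes,
arXiv:1708.00413.

\bibitem{HKN}
J.~Hofscheier, L.~Katth\"an and B.~Nill,
Ehrhart theory of spanning lattice polytopes,
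\emph{Int. Math. Res. Not.} (2018), no.~19, 5947--5973. arXiv:1608.03166.

\bibitem{KL}
R.~Kannan and L.~Lov\'asz,
Covering minima and lattice-point-free convex bodies,
\emph{Ann. of Math.} \textbf{128} (1988), 577--602.

\bibitem{LZ}
J.~C. Lagarias and G.~M. Ziegler,
Bounds for lattice polytopes containing a fixed number of interior points in a sublattice,
\emph{Canad. J. Math.} \textbf{43} (1991), 1022--1035.

\bibitem{NZ}
B.~Nill and G.~M. Ziegler,
Projecting lattice polytopes without interior lattice points,
\emph{Math. Oper. Res.} \textbf{36} (2011), 462--467. arXiv:1101.4292.

\bibitem{Pikhurko}
O.~Pikhurko,
Lattice points in lattice polytopes,
\emph{Mathematika} \textbf{48} (2001), 15--24.

\bibitem{PRV}
B.~Poonen and F.~Rodriguez-Villegas,
Lattice polygons and the number 12,
\emph{Amer. Math. Monthly} \textbf{107} (2000), 238--250.

\end{thebibliography}

\end{document}
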